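\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\csum}{\mathop{\#}}

\newcounter{bean}
\newenvironment{letterlist}{\begin{list}{\rm ({\alph{bean}})}
      {\usecounter{bean}\setlength{\rightmargin}{\leftmargin}}}
      {\end{list}}

\begin{document}
\title{Spun spheres and Panov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Theriault's theorem relating the moment-angle complex of $\ell$ disjoint points to the moment-angle manifold of a stacked polytope. Both spaces are described by one manifold with boundary, the moment-angle complex of a path, whose homology has a basis of spheres obtained by repeatedly spinning $S^{3}$. The wedge and connected sum decompositions are not assumed. They are obtained together, and the map between them turns out to be the inclusion of one sphere from each connected summand.
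\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Moment-angle complexes are studied both by homotopy theorists, who try to split them as wedges, and by geometers, who try to split those that are manifolds as connected sums. For a simplicial complex $K$ on $m$ vertices, the \emph{moment-angle complex} is
\[\ZZ_{K}=\bigcup_{\tau\in K}\{z\in (D^{2})^{m}\mid z_{i}\in S^{1}\mbox{ for all }i\notin\tau\}.\]
It is a closed manifold when $K$ is the boundary of a simplicial polytope.

Each approach has a basic example. Fix $d\geq 2$ and $\ell\geq 1$, put $c_{k}=(k-2)\binom{\ell}{k-1}$, and let
\[W=\bigvee_{k=3}^{\ell+1}(S^{k})^{\vee c_{k}},\qquad
  M=\csum_{k=3}^{\ell+1}(S^{k}\times S^{\ell+2d-k})^{\# c_{k}}.\]
An empty wedge is a point and an empty connected sum is a sphere. Grbi\'{c} and Theriault~\cite{GT} showed that $\ZZ_{P_{\ell}}\simeq W$, where $P_{\ell}$ consists of $\ell$ disjoint points. By work of McGavran~\cite{M}, Bosio and Meersseman~\cite{BM}, Gitler and L\'{o}pez de Medrano~\cite{GL}, and Chen, Fan and Wang~\cite{CFW}, the boundary of any $d$-dimensional stacked polytope with $\ell$ stacks has moment-angle manifold~$M$. The appearance of the same numbers $c_{k}$ prompted a question of Panov, recorded in~\cite{T}.
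\medskip

\noindent
\textbf{Problem}: Explain how the wedge summands of $W$ are related to the connected summands of $M$.
\medskip

Theriault~\cite{T} answered it using a particular stacked polytope $\LL$ on the vertex set $\{1,\ldots,d+\ell\}$, recalled in Section~\ref{sec:path}, and the complex $\partial\LL-\{1\}$ obtained from its boundary by deleting the first vertex. We give a simpler proof of his theorem, which is parts (a) to (d) below. Part~(e) is an addition. In it, the \emph{standard inclusion} $\bigvee_{i}S^{p_{i}}\to\csum_{i}(S^{p_{i}}\times S^{q_{i}})$ is the map that includes the $i^{th}$ sphere as $S^{p_{i}}\times\{\ast\}$ in the $i^{th}$ summand.

\begin{theorem}
   \label{main}
   For all $d\geq 2$ and $\ell\geq 1$ the following hold:
   \begin{letterlist}
      \item $\ZZ_{\partial\LL-\{1\}}\simeq\ZZ_{P_{\ell}}$;
      \item there are homotopy equivalences $\ZZ_{\partial\LL-\{1\}}\simeq W$ and $\ZZ_{\partial\LL}\simeq M$, turning the map induced by $\partial\LL-\{1\}\subseteq\partial\LL$ into a map $f\colon W\to M$;
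      \item $f$ has a left homotopy inverse;
      \item for each summand $S^{k}\times S^{\ell+2d-k}$ of $M$, exactly one of its two cohomology ring generators lies in the kernel of $f^{\ast}$;
      \item $f$ is homotopic to the standard inclusion.
   \end{letterlist}
\end{theorem}

As in~\cite{T}, part~(d) refers to a suitable choice of the equivalences in part~(b). The condition $d\geq 2$ is implicit in~\cite{T}: for $d=1$ the boundary is always two points, and the connected sum formula fails when $\ell\geq 2$.

The proof in~\cite{T} takes both decomposition theorems as input. It adds a gluing lemma for polyhedral products, the product formula for $H^{\ast}(\ZZ_{K})$, and the realization of a change of cohomology generators by a self-equivalence of $M$. We use none of these. The idea is that if $N$ is the moment-angle complex of a path with $\ell$ edges, then
\[\ZZ_{\partial\LL-\{1\}}=D^{2d-4}\times N\qquad\mbox{and}\qquad\ZZ_{\partial\LL}=\partial(D^{2d-2}\times N).\]
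We show that the homology of $N$ has a basis of embedded spheres with product neighbourhoods. Each sphere then gives one wedge summand of the first space and one connected summand of the second. The only tools are collars and neighbourhoods of arcs in piecewise linear manifolds~\cite{RS}, and standard facts from a first course in algebraic topology~\cite{H}.

The closest earlier method is that of Gitler and L\'{o}pez de Medrano~\cite[Section~1]{GL}, who use the open book $\partial(D^{2}\times N)$ and separate framed spheres by placing them at different levels of a product with an interval. Proposition~\ref{thicken} is a version of their argument which keeps track of the inclusion of $N$ and does not need the $h$-cobordism theorem. The homology basis in Section~\ref{sec:spheres} comes from the cellular decomposition in~\cite[Chapter~4]{BP}; its representatives, products of a sphere and a torus, are also used by Kovyrshina and Panov~\cite{KP}. Spinning goes back to Artin~\cite{A}, and a related surgery on closed manifolds appears in~\cite{CFW,GL}. For polygons, a different, homotopy theoretic proof of $\ZZ_{\partial\LL}\simeq M$ is contained in work of Membrillo Solis and Theriault~\cite{MT}. Our contribution is the reduction to a path and the induction in Proposition~\ref{basis}, which produces all the spheres by spinning from the two ends of the path.

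\section{Preliminary manifold theory}
\label{sec:prelim}

This section contains two general facts. The first produces embedded spheres and the second converts them into a connected sum. Manifolds are compact and piecewise linear (PL), and discs are regarded as cubes. Homology has integer coefficients.

\begin{definition}
Let $X$ be an $n$-manifold and $1\leq k\leq n-2$. A \emph{tube} for a class $x\in H_{k}(X)$ is a submanifold $U\cong S^{k}\times D^{n-k}$ of $X$ such that $x$ is the image of a generator of $H_{k}(U)$. A class that has a tube is \emph{tubular}.
\end{definition}

A tube may meet $\partial X$, but it can always be pushed into the interior along a collar.

\begin{lemma}
   \label{spin}
   Let $X$ be a connected $n$-manifold, let $F\subseteq\partial X$ be a nonempty $(n-1)$-dimensional submanifold, and let $X'$ be the $(n+1)$-manifold
   \[X'=(X\times S^{1})\cup(F\times D^{2})\subseteq X\times D^{2}.\]
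   If $x\in H_{k}(X)$ is tubular, then so are the images of $x\times[\ast]$ and $x\times[S^{1}]$ in $H_{\ast}(X')$.
\end{lemma}

\begin{proof}
Take a tube $U$ for $x$ in the interior of $X$. Its product with an arc of $S^{1}$ is a tube for $x\times[\ast]$.

For the second class, join $\partial U$ to an interior point of $F$ by a properly embedded arc in $X-\intr U$, and add a thin neighbourhood of the arc to $U$. This attaches a ball to $U$ along a face, so the result is again a tube for $x$. Its boundary $S^{k}\times S^{n-k-1}$ now has a nonempty open subset lying in $F$. That subset contains a product $E\times B$ of small top-dimensional simplices $E\subseteq S^{k}$ and $B\subseteq S^{n-k-1}$. Using a collar of $S^{n-k-1}$ in $D^{n-k}$, we obtain an embedding
\[S^{k}\times[0,1]\times B\subseteq X\qquad\mbox{with}\qquad E\times\{0\}\times B\subseteq F,\]
in which $S^{k}$ represents $x$. Hence $X'$ contains $Y\times B$, where $Y$ is the $(k+2)$-manifold
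\[Y=(S^{k}\times[0,1]\times S^{1})\cup(E\times\{0\}\times D^{2}).\]
Let $E'$ be the ball $S^{k}-\intr E$. The boundary component of $Y$ at level $0$ is
\[\Sigma=(E'\times S^{1})\cup(\partial E'\times D^{2})=\partial(E'\times D^{2})\cong S^{k+1}.\]
As a cycle, $\Sigma$ differs from $S^{k}\times S^{1}$ by the boundary of $E\times D^{2}$, so it represents $x\times[S^{1}]$. The product of $B$ with a collar of $\Sigma$ in $Y$ is the required tube.
\end{proof}

\begin{proposition}
   \label{thicken}
   Let $N$ be a simply connected $n$-manifold with nonempty boundary. Suppose that $\widetilde{H}_{\ast}(N)$ is free, with a basis of tubular classes of degrees $k_{1},\ldots,k_{s}$. For $r\geq 2$ there is a homotopy commutative diagram
   \[\xymatrix{
       \bigvee_{i=1}^{s}S^{k_{i}}\ar[r]^-{\iota}\ar[d]_{\simeq}
          & \csum_{i=1}^{s}(S^{k_{i}}\times S^{n+r-1-k_{i}})\ar[d]^{\simeq} \\
       N\ar[r]^-{j} & \partial(D^{r}\times N)}\]
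   where $\iota$ is the standard inclusion and $j(z)=(\ast,z)$ for a point $\ast\in\partial D^{r}$.
\end{proposition}

\begin{proof}
Note that $2\leq k_{i}\leq n-2$. Multiplying the given tubes by disjoint intervals gives disjoint tubes in the interior of $X=[0,1]\times N$. Join these by thickened arcs to form their boundary connected sum $V\subseteq\intr X$; if $s=0$, let $V$ be a ball. Then $V\simeq\bigvee S^{k_{i}}$, and $V\to X$ is a homology isomorphism of simply connected spaces. By Whitehead's Theorem it is a homotopy equivalence. This gives the left vertical map.

Let $B=[-1,1]^{r-1}$, and set
\[Q=B\times X\cong D^{r}\times N,\qquad Q'=\tfrac{1}{2}B\times V,\qquad C=Q-\intr Q'.\]
Then $Q'$ is a boundary connected sum of the manifolds $S^{k_{i}}\times D^{n+r-k_{i}}$, so $\partial Q'$ is the connected sum in the statement. We claim that both inclusions
\[\partial Q'\longrightarrow C\longleftarrow\partial Q\]
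are homotopy equivalences. Since $Q$, $Q'$ and $\partial Q'$ are simply connected, so is $C$, by van Kampen's Theorem. So is $\partial Q$, as it is the double of the simply connected manifold $D^{r-1}\times N$, whose boundary is connected. Excision gives $H_{\ast}(C,\partial Q')\cong H_{\ast}(Q,Q')=0$, and then Lefschetz duality~\cite[Theorem~3.43]{H} gives $H_{\ast}(C,\partial Q)=0$. The claim follows from Whitehead's Theorem, and it provides the right vertical map.

Finally, fix $p\in\partial B$. The maps $v\mapsto(tp,v)$ for $\frac{1}{2}\leq t\leq 1$ form a homotopy of maps $V\to C$. At $t=\frac{1}{2}$ the core of the $i^{th}$ tube is sent to $S^{k_{i}}\times\{\ast\}$ in the $i^{th}$ summand of $\partial Q'$, so this map is $\iota$. At $t=1$ the map is the composite $V\to X\to\partial Q$, whose second map is homotopic to $j$ under $X\simeq N$. Thus the diagram homotopy commutes.
\end{proof}

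\section{Paths and stacked polytopes}
\label{sec:path}

In this section the spaces in Theorem~\ref{main} are expressed in terms of a path. Write $T^{i}=(S^{1})^{i}$. Let $\Gamma$ be the path with successive vertices $0,1,\ldots,\ell$. Its moment-angle complex is
\[N_{\ell}=A_{1}\cup\cdots\cup A_{\ell},\qquad A_{i}=T^{i-1}\times D^{2}\times D^{2}\times T^{\ell-i},\]
with coordinates $z_{0},\ldots,z_{\ell}$. Separating off the last edge gives
\begin{equation}
   \label{recursion}
   N_{\ell}=(N_{\ell-1}\times S^{1})\cup(F\times D^{2}),\qquad F=T^{\ell-1}\times D^{2},
\end{equation}
for $\ell\geq 2$.

\begin{lemma}
   \label{manifold}
   The space $N_{\ell}$ is a simply connected $(\ell+3)$-manifold, and
   \[\partial N_{\ell}=(D^{2}\times T^{\ell})\cup(T^{\ell}\times D^{2})\cong S^{3}\times T^{\ell-1},\]
   where $S^{3}=\partial(D^{2}\times D^{2})$ lies in the coordinates $z_{0},z_{\ell}$.
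\end{lemma}

\begin{proof}
This is clear for $N_{1}=D^{2}\times D^{2}$. By induction $F\subseteq\partial N_{\ell-1}$, so~(\ref{recursion}) glues two $(\ell+3)$-manifolds along the part $F\times S^{1}$ of their boundaries. The remaining boundary is $(D^{2}\times T^{\ell-1})\times S^{1}$ together with $\partial F\times D^{2}$, as asserted.

Give $D^{2}$ one cell in each of the dimensions $0$, $1$ and $2$, and give $N_{\ell}$ the product cells. Its $1$-skeleton is the wedge of the coordinate circles, each of which bounds a coordinate disc in $N_{\ell}$. So $N_{\ell}$ is simply connected.
\end{proof}

The polytope $\LL$ of~\cite[Section~4]{T} starts from the simplex $(1,\ldots,d+1)$. The vertex $d+2$ is stacked on the facet $(1,\ldots,d)$, and then, for $3\leq i\leq\ell$, the vertex $d+i$ is stacked on the facet $(1,\ldots,d-1,d+i-1)$. Put $\sigma=\{1,\ldots,d-1\}$ and
\[(v_{0},v_{1},v_{2},\ldots,v_{\ell})=(d+1,\,d,\,d+2,\ldots,d+\ell).\]
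The $d$-simplices of $\LL$ are then the sets $\sigma\cup\{v_{i-1},v_{i}\}$ for $1\leq i\leq\ell$. In other words, $\LL$ is the join of $\sigma$ with a path. We list the coordinates indexed by $\sigma$ first, followed by $v_{0},\ldots,v_{\ell}$.

\begin{lemma}
   \label{identify}
   We have $\ZZ_{\partial\LL}=\partial\big((D^{2})^{d-1}\times N_{\ell}\big)$ and $\ZZ_{\partial\LL-\{1\}}=(D^{2})^{d-2}\times N_{\ell}$. The map induced by inclusion is $(u,z)\mapsto(\ast,u,z)$, where $\ast\in S^{1}$ is the basepoint.
\end{lemma}

\begin{proof}
The facets of $\partial\LL$ are the $(d-1)$-simplices contained in only one $d$-simplex. They are the sets $(\sigma-\{t\})\cup\{v_{i-1},v_{i}\}$ with $t\in\sigma$ and $1\leq i\leq\ell$, together with $\sigma\cup\{v_{0}\}$ and $\sigma\cup\{v_{\ell}\}$. The former contribute $\partial\big((D^{2})^{d-1}\big)\times N_{\ell}$ to $\ZZ_{\partial\LL}$. By Lemma~\ref{manifold}, the latter two contribute $(D^{2})^{d-1}\times\partial N_{\ell}$. The maximal faces avoiding the vertex $1$ are the sets $(\sigma-\{1\})\cup\{v_{i-1},v_{i}\}$, which gives the second equality. The induced map inserts the basepoint in the missing coordinate, by definition.
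\end{proof}

\begin{lemma}
   \label{points}
   There is a homotopy equivalence $N_{\ell}\simeq\ZZ_{P_{\ell}}$.
\end{lemma}

\begin{proof}
We have $\ZZ_{P_{\ell}}=A'_{1}\cup\cdots\cup A'_{\ell}$ with $A'_{i}=T^{i-1}\times D^{2}\times T^{\ell-i}$. In both this union and $N_{\ell}=A_{1}\cup\cdots\cup A_{\ell}$, each piece meets the union of the earlier pieces exactly in its intersection with the preceding one:
\[A_{i}\cap A_{i+1}=T^{i}\times D^{2}\times T^{\ell-i},\qquad A'_{i}\cap A'_{i+1}=T^{\ell}.\]
All of these are subcomplexes. So each union is homotopy equivalent to the iterated double mapping cylinder of the zigzag formed by its pieces and their consecutive intersections. Projecting away the disc factors is a termwise homotopy equivalence from either zigzag to
\[T^{\ell-1}\stackrel{\pi_{1}}{\longleftarrow}T^{\ell}\stackrel{\pi_{2}}{\longrightarrow}T^{\ell-1}
  \stackrel{\pi_{2}}{\longleftarrow}T^{\ell}\stackrel{\pi_{3}}{\longrightarrow}\cdots
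  \stackrel{\pi_{\ell}}{\longrightarrow}T^{\ell-1},\]
where $\pi_{i}$ omits the $i^{th}$ circle. The two unions are therefore homotopy equivalent.
\end{proof}

\section{Spheres in $N_{\ell}$}
\label{sec:spheres}

We now verify the hypothesis of Proposition~\ref{thicken} for $N_{\ell}$. A \emph{gap} of a set $I\subseteq\{0,\ldots,\ell\}$ is a pair $a<b$ of successive elements of $I$ with $b-a\geq 2$. Each gap determines a subspace $S^{3}\times T^{|I|-2}$ of $N_{\ell}$, given by
\[(z_{a},z_{b})\in\partial(D^{2}\times D^{2}),\qquad z_{i}\in S^{1}\mbox{ for }i\in I-\{a,b\},\qquad z_{i}=\ast\mbox{ for }i\notin I.\]
Let $x(I,a,b)\in H_{|I|+1}(N_{\ell})$ be its fundamental class, with either orientation.

\begin{proposition}
   \label{basis}
   The classes $x(I,a,b)$ form a basis of $\widetilde{H}_{\ast}(N_{\ell})$. Their degrees lie between $3$ and $\ell+1$, exactly $c_{k}$ of them have degree $k$, and all are tubular.
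\end{proposition}

\begin{proof}
A product cell of $N_{\ell}$ is specified by the set $I$ of coordinates in which it has positive dimension and the subset $\tau\subseteq I$ in which it has dimension $2$. Here $\tau$ is any face, possibly empty, of the full subcomplex $\Gamma_{I}$. The cellular differential fixes $I$ and removes one element of $\tau$ at a time. So the cellular chain complex is the direct sum of the augmented chain complexes of the $\Gamma_{I}$, shifted up by $|I|+1$. The empty set contributes $H_{0}(N_{\ell})$. For nonempty $I$, the complex $\Gamma_{I}$ is a disjoint union of paths, and its reduced homology has a basis consisting of the differences $[b]-[a]$ across the gaps. These correspond, up to sign, to the classes $x(I,a,b)$.

A set with a gap has between $2$ and $\ell$ elements. To specify a set with $k-1$ elements and a marked gap, choose one of the $k-2$ positions for the gap, and subtract $1$ from every element beyond it. The result is an arbitrary $(k-1)$-element subset of $\{0,\ldots,\ell-1\}$. So there are $(k-2)\binom{\ell}{k-1}=c_{k}$ classes of degree $k$.

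Tubularity is proved by induction on $\ell$, there being no classes when $\ell=1$. If $b<\ell$, then $x(I,a,b)$ is, up to sign, the product of $x(I-\{\ell\},a,b)\in H_{\ast}(N_{\ell-1})$ with $[\ast]$ or $[S^{1}]$. It is tubular by Lemma~\ref{spin} applied to~(\ref{recursion}). If $a>0$, reverse the path and argue in the same way. Otherwise $(a,b)=(0,\ell)$, so $I=\{0,\ell\}$, and the class is represented by $S^{3}\times\{\ast\}$ in $\partial N_{\ell}\cong S^{3}\times T^{\ell-1}$. A ball in $T^{\ell-1}$ and a collar of $\partial N_{\ell}$ then give a tube.
\end{proof}

\section{The answer to Panov's problem}
\label{sec:panov}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{identify}, $\ZZ_{\partial\LL-\{1\}}$ deformation retracts onto a copy of $N_{\ell}$, so part~(a) is Lemma~\ref{points}. On this copy, the map to $\ZZ_{\partial\LL}$ is the map $j\colon N_{\ell}\to\partial(D^{2d-2}\times N_{\ell})$. By Lemma~\ref{manifold} and Proposition~\ref{basis}, we may apply Proposition~\ref{thicken} with $n=\ell+3$ and $r=2d-2$. Since $n+r-1=\ell+2d$, it identifies $j$ with the standard inclusion $W\to M$. This proves parts~(b) and~(e).

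The projection $\partial(D^{2d-2}\times N_{\ell})\to N_{\ell}$ is a left inverse of $j$, which proves part~(c). The two generators belonging to a summand $S^{k}\times S^{\ell+2d-k}$ are pulled back from its two factors by collapsing the other summands. The standard inclusion pulls the first back to the generator of the corresponding wedge summand $S^{k}$, and pulls the second back to zero. This proves part~(d).
\end{proof}

Thus the summands of $W$ and of $M$ are indexed by the same objects, the gaps in subsets of a path. Part~(e) also settles two points left open at the end of~\cite{T}. The generator that survives under $f^{\ast}$ can always be taken to be that of $S^{k}$. Moreover, $f$ agrees with the inclusion of these spheres up to homotopy, and not only in cohomology.

\begin{remark}
Part~(d) is not a formal consequence of the decompositions and the retraction. The diagonal $S^{5}\to S^{5}\times S^{5}$ has a left inverse, but no self-equivalence $h$ of $S^{5}\times S^{5}$ turns it into a map that kills one of the two standard generators. Otherwise a component of $h$ would have bidegree $\pm(1,-1)$, and $S^{5}$ would be an $H$-space, which it is not. Summands $S^{5}\times S^{5}$ do occur in $M$, for instance when $d=2$ and $\ell=6$. The tubes in Proposition~\ref{basis} are what excludes this behaviour.
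\end{remark}

\begin{remark}
Theorem~\ref{main}, like the main theorem of~\cite{T}, is a statement about $\LL$ up to homotopy equivalence. The diffeomorphism classification for arbitrary stacking orders~\cite{BM,CFW,GL} is neither used nor reproved here.
\end{remark}

\end{document}
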